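\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Shuffle products with complex exponents]{Shuffle products with complex exponents and the completeness of partial fraction decompositions for zeta-functions of root systems}
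\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11M41, 11G55, 26A33}

\begin{abstract}
Komori, Matsumoto and Tsumura showed that the shuffle product of multiple zeta values is carried out by partial fraction decompositions of zeta values of type $A$. We extend their identity to complex exponents and prove a converse. For zeta-functions of type $A$ supported on non-crossing roots, with arbitrary complex exponents and a variable on the highest root, every linear relation follows from partial fractions, permutations of the summation variables and the formula for sums of powers. We deduce the exact set of complex exponents for which the shuffle product is a finite combination of Euler--Zagier functions. We also determine all algebraic relations among one-variable multiple polylogarithms with complex indices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

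We write $\N$ for the set of positive integers and $\Z_{\le0}$ for the set of the other integers. We put $[n]=\{1,\dots,n\}$ and $|m|=m_1+\dots+m_n$ for $m=(m_1,\dots,m_n)$.

For an index $\bw=(w_1,\dots,w_n)\in\C^n$ let
\[
f_\bw(m)=\prod_{j=1}^n(m_j+\dots+m_n)^{-w_j}.
\]
The Euler--Zagier multiple zeta-function and the multiple polylogarithm are
\[
\zeta(\bw)=\sum_{m\in\N^n}f_\bw(m),\qquad
\Li_\bw(z)=\sum_{m\in\N^n}f_\bw(m)z^{|m|}\quad(|z|<1).
\]
At positive integers, $\zeta(\bw)$ is a multiple zeta value. In Hoffman's notation \cite{Ho} it is the image of the word $z_\bw=z_{w_1}\cdots z_{w_n}$ under a linear map $Z$, where $z_k=x^{k-1}y$. This map is multiplicative for the shuffle product $\sh$ of words in $x$ and $y$.

For indices $\bp,\bq,\br$ of lengths $a,b\ge1$ and $c\ge0$, put
\begin{equation}\label{1-1}
f_{\bp,\bq,\br}(l,m,k)=f_\bp(l)f_\bq(m)\prod_{j=1}^c\bigl(k_j+\dots+k_c+|l|+|m|\bigr)^{-r_j}.
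\end{equation}
The main theorem of Komori, Matsumoto and Tsumura \cite[Theorem 2.3]{KMT} states that
\begin{equation}\label{1-2}
Z\bigl(z_\br(z_\bp\sh z_\bq)\bigr)=\sum_{(l,m,k)\in\N^{a+b+c}}f_{\bp,\bq,\br}(l,m,k)
\end{equation}
when all entries are positive integers and the series converges. The right-hand side is a value of the zeta-function of the root system $A_{a+b+c}$. They also show that each step in the expansion of the shuffle product is a partial fraction decomposition (PFD) of the summand. Related results for positive integer exponents were obtained by Guo and Xie \cite{GX} for the fractions themselves, and by Ono \cite{On} and Clavier and Perrot \cite{CP} for sums attached to rooted trees.

One motivation in \cite{KMT} is Matsumoto's question \cite{Ma} whether relations among multiple zeta values persist away from the integers. Ikeda and Matsuoka \cite{IM} gave a negative answer of a certain kind within the class of Euler--Zagier functions. Komiyama and Shinohara \cite{KS} extended the method of \cite{KMT} to complex exponents by means of an infinite PFD. They obtain an inductive procedure whose outcome is an infinite series of Euler--Zagier functions. This leaves two questions. For which complex exponents is there a finite formula? And which identities can be proved by PFD at all?

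We answer both. Partial fractions and permutations of the variables preserve the sum $|m|$ of all summation variables. So an identity obtained from them survives the insertion of a factor $|m|^{-s}$. Our main result is the converse. It holds for all complex exponents and for summands with any number of branchings, whereas \eqref{1-1} has one. For positive integer exponents the converse follows from the reduction to words and the linear independence of classical multiple polylogarithms \cite{MPH}. For other exponents the reduction to words is in general not available, and a different argument is needed.

In Section \ref{sec-2} we state the results. In Section \ref{sec-3} we explain the idea in the double and triple cases. In Section \ref{sec-4} we prove the main theorem. In Section \ref{sec-5} we apply it to multiple polylogarithms and to finite shuffle formulas. In Section \ref{sec-6} we show that the most elementary PFD already suffices, and we discuss the limits of the results.

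\section{Main results}\label{sec-2}

For a non-empty set $S\subset[n]$ put $m_S=\sum_{i\in S}m_i$. The positive roots of $A_n$ correspond to the intervals $S\subset[n]$, and the highest root corresponds to $[n]$. The zeta-function of $A_n$ is
\[
\zeta_n(\{d_S\};A_n)=\sum_{m\in\N^n}\ \prod_{S\text{ interval}}m_S^{-d_S}.
\]

A family $\cL$ of non-empty subsets of $[n]$ is \emph{nested} if any two members are disjoint or one contains the other. A \emph{nested fraction} of depth $n$ is a function on $\R_{>0}^n$ of the form
\begin{equation}\label{2-1}
f(m)=\prod_{S\in\cL}m_S^{-d_S}\qquad(\cL\text{ nested},\ d_S\in\C).
\end{equation}
Let $\fF_n$ be the $\C$-span of these functions. It is stable under multiplication by polynomials, because singletons can be added to any nested family. For $f\in\fF_n$ put
\[
\zeta(s;f)=\sum_{m\in\N^n}f(m)|m|^{-s},\qquad
\Li(f)=\sum_{m\in\N^n}f(m)z^{|m|},
\]
and extend both linearly to $\fF=\bigoplus_{n\ge1}\fF_n$. The first series converges absolutely for large $\Re s$. The two series have the same coefficients, so they satisfy the same linear relations.

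The members of a nested family become intervals after renumbering. Hence the functions $\zeta(s;f)$ with $f$ as in \eqref{2-1} are the zeta-functions of type $A$ supported on non-crossing roots, with $s$ added to the exponent of the highest root. They include the Euler--Zagier and Mordell--Tornheim functions and those given by \eqref{1-1}.

We first give a meaning to \eqref{1-2} for complex exponents. Put $Y_\alpha(v)=v^{\alpha-1}/\Gamma(\alpha)$, with the value $0$ for real $v<0$. Let $\Sigma_n=\{0<u_1<\dots<u_n\}$. For functions $\varphi$ on $\Sigma_a$ and $\psi$ on $\Sigma_b$ define
\begin{align*}
(z_\alpha\varphi)(u_1,\dots,u_{a+1})&=Y_\alpha(u_1)\,\varphi(u_2-u_1,\dots,u_{a+1}-u_1),\\
(\varphi\sh\psi)(u_1,\dots,u_{a+b})&=\sum_{I\subset[a+b],\ \#I=a}\varphi\bigl((u_i)_{i\in I}\bigr)\,\psi\bigl((u_i)_{i\notin I}\bigr),\\
Z(\varphi)&=\int_{\Sigma_a}\varphi(u)\prod_{j=1}^a\frac{du_j}{e^{u_j}-1}.
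\end{align*}
The word $z_\bw$ is then the function $\prod_jY_{w_j}(u_j-u_{j-1})$, where $u_0=0$. For positive integer indices these operations agree with the usual ones. This is the description of the shuffle product by generating functions in \cite{IKZ}, combined with the standard Mellin integral for $\zeta(\bw)$. Iterated integrals with complex exponents were studied by Joyner \cite{Jo}.

\begin{prop}\label{P-2-1}
Formula \eqref{1-2} holds whenever all entries of $\bp,\bq,\br$ have positive real parts and the series converges absolutely.
\end{prop}

This is elementary. The substance lies in the converse, which says in particular that the zeta-function determines the element $z_\br(z_\bp\sh z_\bq)$.

By a PFD we mean a linear identity among nested fractions of the same depth. These identities are built into $\fF_n$, which is a space of functions. Two further operations leave $\zeta(s;f)$ unchanged.
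\begin{itemize}
\item[(R)] \emph{Renumbering.} Replace $f\in\fF_n$ by $f^\sigma=f(m_{\sigma(1)},\dots,m_{\sigma(n)})$ for a permutation $\sigma$.
\item[(S)] \emph{Sums of powers.} If $f=P(m)\,g(m_1,\dots,m_{n-2},m_{n-1}+m_n)$ with a polynomial $P$ and $g\in\fF_{n-1}$, replace $f$ by
\[
\bar f(m_1,\dots,m_{n-2},k)=g(m_1,\dots,m_{n-2},k)\sum_{j=1}^{k-1}P(m_1,\dots,m_{n-2},j,k-j).
\]
The last sum is a polynomial, so $\bar f\in\fF_{n-1}$.
\end{itemize}
We call \eqref{2-1} \emph{reduced} if $d_S\notin\Z_{\le0}$ for all $S\in\cL$ and the forms $m_S$ $(S\in\cL)$ span all linear forms in $m$. Let $\fG_n$ be the span of the reduced fractions, and let $\fG_0=\C$. Write $\Sym f=\sum_\sigma f^\sigma$.

\begin{theorem}\label{T-2-2}
{\rm (i)} The kernel of the map $f\mapsto\zeta(s;f)$ on $\fF$ is spanned by the elements $f-f^\sigma$ and $f-\bar f$. That is, for arbitrary complex exponents, every linear relation among the functions $\zeta(s;f)$ follows from PFD, {\rm (R)} and {\rm (S)}.

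{\rm (ii)} If $f_n\in\fG_n$ for $1\le n\le N$, then $\sum_n\zeta(s;f_n)$ vanishes identically if and only if $\Sym f_n=0$ for every $n$.
\end{theorem}

\begin{remark}\label{R-2-3}
The variable $s$ cannot be omitted, as Euler's relation $\zeta(2,1)=\zeta(3)$ shows. Part (ii) also becomes false if crossing roots are admitted; see \eqref{6-2}.
\end{remark}

Next we give the exact range in which \eqref{1-2} has a finite expansion.

\begin{theorem}\label{T-2-4}
Let $\bp\in\C^a$, $\bq\in\C^b$ and $\br\in\C^c$, with $a,b\ge1$ and $c\ge0$. Then $\zeta(s;f_{\bp,\bq,\br})$ is a finite $\C$-linear combination of functions $\zeta(s+w_1,w_2,\dots,w_n)$, with any $n\in\N$ and $\bw\in\C^n$, if and only if one of the following holds:
\begin{itemize}
\item[(a)] all entries of $\bp$ and $\bq$ are integers;
\item[(b)] $\Li_\bp(z)$ or $\Li_\bq(z)$ is a rational function of $z$.
\end{itemize}
In case {\rm (b)} the index in question consists of integers, at least one of which is non-positive.
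\end{theorem}

So among $\bp,\bq$ whose entries have positive real parts, the indices treated in \cite{KMT} are the only ones with a finite shuffle formula in the variable $s$. For all others an infinite expansion, such as that of \cite{KS}, is unavoidable.

\begin{remark}\label{R-2-5}
Nothing is gained by allowing convergent Euler--Zagier series with $s$ in an inner position. Write $\zeta_{>M}$, $\zeta_{\le M}$ and $\zeta_{<M}$ for the sums in which all denominators $m_j+\dots+m_n$ are so restricted. The $M$-th coefficient of such a series has the form $M^{-w}\zeta_{>M}(\bw')\zeta_{<M}(\bw'')$. We have
\[
\zeta(w_1,\dots,w_k)=\sum_{i=0}^k\zeta_{>M}(w_1,\dots,w_i)\,\zeta_{\le M}(w_{i+1},\dots,w_k).
\]
By induction on $k$ and the harmonic product, the coefficient is therefore a linear combination of terms $M^{-w}\zeta_{<M}(\bw)$.
\end{remark}

\section{The double and triple cases}\label{sec-3}

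This section is only an illustration, and nothing in it is needed later.

Let $p,q\notin\Z_{\le0}$. We have
\begin{equation}\label{3-1}
z_p\sh z_q=Y_p(u_1)Y_q(u_2)+Y_q(u_1)Y_p(u_2).
\end{equation}
The words of depth two are monomials in $u_1$ and $u_2-u_1$. If $p,q\in\N$, we write $u_2=u_1+(u_2-u_1)$, and the binomial theorem gives Euler's formula for $z_p\sh z_q$. Otherwise \eqref{3-1} branches along $u_2=0$, so it is not a finite combination of words.

To draw a conclusion about zeta-functions, we must recover \eqref{3-1} from the one-variable function $\Li_p(z)\Li_q(z)$. Put $z=e^{ix}$ and continue from left to right along the real axis, passing above the singular points $t\in2\pi\Z$. If we pass below one point $t$ instead, $\Li_p(e^{ix})$ changes by $-2\pi i^pY_p(x-t)$. Now choose $t_1<t_2$ and form the alternating sum over the four ways of passing these two points. For $\Li_p\Li_q$ the result is
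\[
(2\pi)^2i^{p+q}\,(z_p\sh z_q)(x-t_2,x-t_1).
\]
The same alternating sum kills every function of depth one. Since $t_1$ and $t_2$ are at our disposal, we have recovered a function of two variables.

In depth three,
\[
z_1\sh z_1z_q=z_1z_qz_1+z_1z_1z_q+Y_q(u_3-u_1),
\]
and the last term is a combination of words only if $q\in\N$. Thus one non-integral exponent, even in the innermost place, obstructs a finite formula. Individual steps of the shuffle procedure may still be possible. For example,
\[
z_1z_p\sh z_1z_q=z_1(z_p\sh z_1z_q)+z_1(z_1z_p\sh z_q)
\]
for all complex $p$ and $q$.

\section{Proofs of the shuffle identity and its converse}\label{sec-4}

We write $\partial_i=\partial/\partial m_i$, and $\partial_v=\sum_iv_i\partial_i$ for $v\in\R^n$. We also put $E=z/(1-z)$.

Every $f\in\fF_n$ is the Laplace transform
\[
f(m)=\int\varphi_f(u)e^{-u\cdot m}\,du
\]
of a unique tempered distribution $\varphi_f$ supported in $[0,\infty)^n$. Indeed, if all $\Re d_S>0$ in \eqref{2-1}, then $\varphi_f$ is the image of the measure $\prod_SY_{d_S}(v_S)\,dv_S$ under the map
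\begin{equation}\label{4-1}
u_i=\sum_{S\ni i}v_S\qquad(i\in[n]).
\end{equation}
The general case follows, since multiplication of $f$ by $m_S$ corresponds to the operator $\sum_{i\in S}\partial/\partial u_i$.

\begin{proof}[Proof of Proposition \ref{P-2-1}]
Let $f=f_{\bp,\bq,\br}$, and let $u,u',u''$ be the variables dual to $l,m,k$. By \eqref{4-1},
\[
\varphi_f=\prod_{j=1}^cY_{r_j}(u''_j-u''_{j-1})\prod_{j=1}^aY_{p_j}(u_j-u_{j-1})\prod_{j=1}^bY_{q_j}(u'_j-u'_{j-1}),
\]
where $u''_0=0$ and $u_0=u'_0=u''_c$. Summing over $l,m,k$ under the integral sign produces a factor $1/(e^t-1)$ for each integration variable $t$. This is allowed, because $|\varphi_f|$ is a constant multiple of the kernel for the real parts of the exponents. Split the orthant according to the order of the variables. The sum becomes $Z$ of the restriction of $\Sym\varphi_f$ to $\Sigma_{a+b+c}$, and this restriction is $z_\br(z_\bp\sh z_\bq)$.
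\end{proof}

For Theorem \ref{T-2-2} we need three lemmas.

\begin{lemma}\label{L-4-1}
By {\rm (R)} and {\rm (S)}, every element of $\fF$ can be transformed into a linear combination of elements
\begin{equation}\label{4-2}
g(m_1,\dots,m_n)\qquad\text{and}\qquad m_1^{\,j}\,g(m_2,\dots,m_n)\quad(j\ge0),
\end{equation}
where $g$ is a reduced fraction ($g=1$ if it has no variables). If we start from $f_\bw$, then each $g$ may be taken of the form $f_{\bw'}$, where $\bw'$ has as many non-integral entries as $\bw$.
\end{lemma}

\begin{proof}
It suffices to treat $P\prod_{S\in\cL}m_S^{-d_S}$, where $P$ is a polynomial and no $d_S$ lies in $\Z_{\le0}$. We use induction on $n+\#\cL$. If two indices belong to exactly the same members of $\cL$, then (R) and (S) lower $n$.

Otherwise at most one index belongs to no member. Let $i$ be any other index, and let $S$ be the smallest member containing it. Then $m_i=m_S-\sum m_{S'}$, where $S'$ runs over the maximal members properly contained in $S$. So $P$ is a polynomial in the $m_S$ and the exceptional variable, if there is one. Expand it into monomials. Each resulting term either has the form \eqref{4-2} after renumbering, or has an exponent $d_S\in\Z_{\le0}$. In the second case we move $m_S^{-d_S}$ into the polynomial factor and delete $S$ from $\cL$.

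These steps keep the number of non-integral exponents, and they keep $\cL$ totally ordered if it was so. A reduced fraction with totally ordered $\cL$ is some $f_{\bw'}$ up to renumbering.
\end{proof}

The \emph{type} of \eqref{2-1} is the collection $(d_S\bmod\Z)_{\emptyset\ne S\subset[n]}$, where $d_S=0$ for $S\notin\cL$. We give the same type to its product with a rational function. Derivatives preserve the type. Non-zero functions of distinct types are linearly independent, since they have distinct monodromy characters around the hyperplanes $m_S=0$.

For integer exponents, part (ii) of the next lemma is due to Brion and Vergne \cite{BV}.

\begin{lemma}\label{L-4-2}
{\rm (i)} If $d_S\notin\Z$ and $\partial_vm_S\ne0$ for some $S$, then $\partial_v$ is injective on the functions of that type.

{\rm (ii)} A product $D$ of operators $\partial_v$ with $v\ne0$ is injective on $\fG_n$.
\end{lemma}

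\begin{proof}
(i) Near a general point of $m_S=0$, a non-zero function of that type is $m_S^\beta h$, with $\beta\notin\Z$ and $h$ holomorphic and non-vanishing. Its derivative is $m_S^{\beta-1}(\beta h\,\partial_vm_S+m_S\,\partial_vh)$, which is not zero.

(ii) Let $g\in\fG_n$ and $Dg=0$. We may assume that $g$ is a combination of reduced fractions of one type. Put $\cN=\{S:d_S\notin\Z\}$. By (i) we may remove from $D$ every factor that does not annihilate all $m_S$ with $S\in\cN$. The remaining operator commutes with multiplication by $\prod_{S\in\cN}m_S^{-K}$. Taking $K\in\N$ large, we may therefore assume that all exponents in $g$ have positive real parts.

For a reduced fraction the linear map \eqref{4-1} is surjective. Hence $\varphi_g$ is a locally integrable function. The equation $Dg=0$ says that its product with a non-zero polynomial vanishes. So $\varphi_g=0$ and $g=0$.
\end{proof}

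In the next lemma and proposition we add $[n]$ and all singletons to $\cL$, with exponent $0$ if necessary. Then $\cL$ is a rooted tree whose leaves are the singletons. Let $S^+$ denote the parent of $S$. Let $\Omega_n$ be the set of points of $\R_{>0}^n$ with distinct coordinates.

\begin{lemma}\label{L-4-3}
For $f$ as in \eqref{2-1}, the restriction of $\varphi_f$ to $\Omega_n$ is a real-analytic function of $u$ and an entire function of $(d_S)$.
\end{lemma}

\begin{proof}
First let all $\Re d_S>2$, and put $h_S=\sum_{S'\supseteq S}v_{S'}$ in \eqref{4-1}. Then
\begin{equation}\label{4-3}
\varphi_f(u)=\int\prod_{S\in\cL}Y_{d_S}(h_S-h_{S^+})\prod_{\#S>1}dh_S,\qquad h_{\{i\}}=u_i,\quad h_{[n]^+}=0.
\end{equation}
After renumbering, let $u\in\Sigma_n$ and put $g_j=u_j-u_{j-1}$. Split the domain according to the order of all the $h_S$. If $u_{j-1}<h_S<u_j$, substitute $h_S=u_{j-1}+\theta_Sg_j$. Each piece becomes an integral over a bounded region independent of $u$. The Jacobian is a monomial in the $g_j$. Each $h_S-h_{S^+}$ is a linear form in the $g_j$ with coefficients in $[0,1]$, not all zero. So the integral is jointly holomorphic for $\Re g_j>0$ and $\Re d_S>2$. Applying the operators $\sum_{i\in S}\partial/\partial u_i$ gives the assertion for all exponents.
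\end{proof}

We come to the main step. Continuation along paths that pass a row of singularities on prescribed sides is a device from \'Ecalle's theory of resurgent functions \cite{Ec}, but we need no result of that theory.

\begin{prop}\label{P-4-4}
Let $f_n\in\fF_n$ for $1\le n\le N$, and suppose that $\sum_n\Li(f_n)=0$. Then, for some $K\in\N$,
\begin{equation}\label{4-4}
\prod_{1\le i<j\le N}(\partial_i-\partial_j)^K\,\Sym f_N=0.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: continuation.} Put $z=e^{ix}$ with $\Im x>0$. Let $I^\alpha$ be the operator that multiplies $e^{iMx}$ $(M\in\N)$ by $(iM)^{-\alpha}$, where $i^\alpha=e^{\pi i\alpha/2}$. For a fraction \eqref{2-1} define
\begin{equation}\label{4-5}
\Phi_{\{j\}}=I^{d_{\{j\}}}E,\qquad
\Phi_S=I^{d_S}\prod_{(S')^+=S}\Phi_{S'}\quad(\#S>1).
\end{equation}
Then $\Li(f)=i^{w}\Phi_{[n]}$, where $w=\sum_Sd_S$.

Let $T$ be a finite subset of $2\pi\Z$. Remove from $\C$ the closed vertical half-lines going upwards from the points of $T$ and downwards from the other points of $2\pi\Z$. Call the resulting simply connected domain $U_T$. We claim that each $\Phi_S$ continues from the region $\{\Im x>0,\ \Re x<\min T\}$ to a holomorphic function $\Phi_S^T$ on $U_T$, which is entire in the exponents. Here $\min\emptyset=\infty$.

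This property holds for $E$ and is preserved by products. Suppose that it holds for $\Psi$. For $\Re\alpha>0$ set
\begin{equation}\label{4-6}
(I^\alpha\Psi)^T(x)=\int_\gamma Y_\alpha(x-y)\,\Psi^T(y)\,dy .
\end{equation}
Here $x_0\notin2\pi\Z$ is a real number smaller than $\min T$ and $\Re x$. The path $\gamma$ descends vertically from $x_0+i\infty$ to $x_0$, and then runs in $U_T$ to $x$ with increasing real part. We have $\Re(x-y)>0$ before the end point, and we use the principal branch. On the vertical part $\Psi$ decays exponentially, locally uniformly in the exponents. By Cauchy's theorem the integral is independent of the choices. It is holomorphic in $x$, in $\alpha$ and in the exponents. In the initial region it equals $I^\alpha\Psi$, as we see by moving $\gamma$ into the upper half-plane and integrating termwise. For general $\alpha$ use $I^\alpha=(d/dx)^kI^{\alpha+k}$. This proves the claim.

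\emph{Step 2: dependence on $T$.} Assume in this step that all $\Re d_S>2$. Then $\Phi_S^T$ is bounded in a small half-disc at each $t\in2\pi\Z$, the lower one if $t\in T$ and the upper one otherwise. For a leaf this follows from one integration by parts near $t$ in \eqref{4-6}, which replaces the simple pole of $E$ by a logarithm. For the other $S$ it follows from \eqref{4-6} by induction.

Let $x\in\R\setminus2\pi\Z$. The residue of $e^{iy}/(1-e^{iy})$ at each pole is $i$, so
\begin{equation}\label{4-7}
\Phi_{\{j\}}^T(x)=\Phi_{\{j\}}^\emptyset(x)-2\pi\sum_{t\in T}Y_{d_{\{j\}}}(x-t).
\end{equation}
For $\#S>1$, let $\Psi$ be the product in \eqref{4-5}. By boundedness we may move the second part of $\gamma$ onto the real axis. This gives
\begin{equation}\label{4-8}
\Phi_S^T(x)=\Phi_S^\emptyset(x)+\int_0^\infty Y_{d_S}(v)\,(\Psi^T-\Psi^\emptyset)(x-v)\,dv .
\end{equation}
By induction from the leaves, \eqref{4-7} and \eqref{4-8} give an expansion
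\begin{equation}\label{4-9}
\Phi_S^T(x)=\sum_{A\subset S}\ \sum_{\tau:A\to T}R_{S,A,\tau}(x),
\end{equation}
in which $R_{S,A,\tau}$ is locally bounded and does not otherwise depend on $T$. The set $A$ records the leaves at which a term of the sum in \eqref{4-7} is chosen, and $\tau$ records which term. We have $R_{S,\emptyset,\emptyset}=\Phi_S^\emptyset$. For $A\ne\emptyset$ and $\#S>1$, the function $R_{S,A,\tau}$ is the convolution of $Y_{d_S}$ with the product of the corresponding terms for the children of $S$. It vanishes to the left of $\min\tau(A)$. For $A=S=[n]$, this recursion is the integral \eqref{4-3}:
\begin{equation}\label{4-10}
R_{[n],[n],\tau}(x)=(-2\pi)^n\varphi_f\bigl(x-\tau(1),\dots,x-\tau(n)\bigr).
\end{equation}

\emph{Step 3: the alternating sum.} Let $T=\{t_1,\dots,t_N\}$ have $N\ge n$ elements, and let $x>\max T$ with $x\notin2\pi\Z$. In an alternating sum over the subsets of $T$, only the terms of \eqref{4-9} with $\tau(A)=T$ survive. Hence
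\begin{equation}\label{4-11}
\sum_{T'\subset T}(-1)^{N-\#T'}\Phi_{[n]}^{T'}(x)=
\begin{cases}
0&(n<N),\\
(-2\pi)^N(\Sym\varphi_f)(x-t_1,\dots,x-t_N)&(n=N).
\end{cases}
\end{equation}
By Step 1 and Lemma \ref{L-4-3}, both sides are entire in the exponents. So \eqref{4-11} holds for all complex exponents.

The relation $\sum_n\Li(f_n)=0$ persists under analytic continuation to each $U_{T'}$. Write $f_N=\sum_wf_{N,w}$, where $f_{N,w}$ is homogeneous of degree $-w$. Then $\psi_w=\Sym\varphi_{f_{N,w}}$ is homogeneous of degree $w-N$. By \eqref{4-11},
\[
\sum_wi^w\psi_w(x-t_1,\dots,x-t_N)=0,
\]
and by continuity this holds for every $x>\max T$.

Let $u\in\Omega_N\cap2\pi\Z^N$ and $k\in\N$. Taking $x=0$ and $t_j=-ku_j$ gives $\sum_wi^wk^{w-N}\psi_w(u)=0$. The functions $k\mapsto k^w$ on $\N$ are linearly independent, so $\psi_w(u)=0$ for each $w$. By homogeneity and continuity, each $\psi_w$ vanishes on $\Omega_N$.

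\emph{Step 4: conclusion.} The distribution $\Sym\varphi_{f_N}$ is thus supported in the zero set of $\prod_iu_i\prod_{i<j}(u_i-u_j)$. It has finite order, so a power of this polynomial annihilates it. Taking Laplace transforms, we obtain
\begin{equation}\label{4-12}
\prod_i\partial_i^K\prod_{i<j}(\partial_i-\partial_j)^K\,\Sym f_N=0.
\end{equation}
The hypothesis of the proposition is unchanged if every $f_n$ is multiplied by $|m|^{-\beta}$. So is \eqref{4-4}, because $\partial_i-\partial_j$ annihilates $|m|$. By a suitable choice of $\beta$, we may assume that $d_{[N]}\notin\Z$ in all terms of $f_N$. Then Lemma \ref{L-4-2}(i) removes the factors $\partial_i$ from \eqref{4-12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2-2}]
By Lemma \ref{L-4-1} and averaging with (R), every element of $\fF$ can be transformed into a finite sum $\sum_nf_n$ with
\begin{equation}\label{4-13}
f_n=g_n(m_1,\dots,m_n)+\sum_{j\ge0}m_1^{\,j}\,g_{n,j}(m_2,\dots,m_n),
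\end{equation}
where $g_n\in\fG_n$ and $g_{n,j}\in\fG_{n-1}$ are symmetric. Both parts of the theorem follow if we show that $\sum_n\Li(f_n)=0$ forces all $g_n$ and $g_{n,j}$ to vanish.

Suppose not, and let $N$ be the largest $n$ for which one of them is non-zero. The operator $D$ in \eqref{4-4} annihilates
\[
\frac{\Sym f_N}{(N-1)!}=Ng_N+\sum_{i=1}^N\sum_jm_i^{\,j}\,g_{N,j}(m_1,\dots,\widehat{m_i},\dots,m_N).
\]
Let $L$ exceed all the exponents $j$ that occur. Applying $\prod_i\partial_i^L$ gives $D\prod_i\partial_i^L\,g_N=0$. So $g_N=0$ by Lemma \ref{L-4-2}(ii).

It follows that $D'=D\prod_{i\ge2}\partial_i^L$ annihilates $\sum_jm_1^{\,j}g_{N,j}(m_2,\dots,m_N)$. Take the largest $j$ with $g_{N,j}\ne0$, and consider the coefficient of $m_1^{\,j}$. We get $D''g_{N,j}=0$, where $D''$ arises from $D'$ by putting $\partial_1=0$. No factor of $D''$ is zero. Hence $g_{N,j}=0$ by Lemma \ref{L-4-2}(ii), which is a contradiction.
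\end{proof}

\section{Multiple polylogarithms and finite shuffle formulas}\label{sec-5}

Let $\cA=\C+\Li(\fF)$, and let $\cA^0=\C+\sum_{n\ge1}\Li(\fG_n)$. Both are subalgebras of $\C[[z]]$. The series $\sum_{m\ge1}m^jz^m$ is a polynomial in $E$ of degree $j+1$. So these series together with $1$ form a basis of $\C[E]$. What we proved about \eqref{4-13} therefore says that multiplication gives an isomorphism
\begin{equation}\label{5-1}
\C[E]\otimes_\C\cA^0\ \xrightarrow{\ \sim\ }\ \cA .
\end{equation}

We call an index \emph{reduced} if no entry lies in $\Z_{\le0}$. A reduced index is \emph{classical} if all its entries lie in $\N$, and \emph{non-classical} otherwise. The empty index is classical, and $\Li_\emptyset=1$. By Lemma \ref{L-4-1}, every $\Li_\bw$ is a $\C[E]$-linear combination of multiple polylogarithms with reduced indices. The classical ones multiply by the shuffle product. The next theorem shows that there are no other algebraic relations.

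\begin{theorem}\label{T-5-1}
Let $\bw_0$ run over the classical indices, and let $\{\bw_1,\dots,\bw_k\}$ $(k\ge0)$ run over the finite multisets of non-classical reduced indices. Then the products
\[
\Li_{\bw_0}\Li_{\bw_1}\cdots\Li_{\bw_k}
\]
are linearly independent over $\C(z)$. In particular, the $\Li_\bw$ with non-classical reduced $\bw$ are algebraically independent over the field generated over $\C(z)$ by all classical multiple polylogarithms.
\end{theorem}

The case $k=0$ is the theorem of \cite{MPH}. For the proof we need a lemma on rational functions.

\begin{lemma}\label{L-5-2}
Let $y_0=0,y_1,\dots,y_k$ be distinct elements of a field $F$. Distribute $h$ given indeterminates into ordered lists $(x_{i,1},x_{i,2},\dots)$ for $0\le i\le k$, which may be empty, and choose exponents $e_{ij}\in\N$. The products
\[
\prod_{i=0}^k\prod_j(y_i+x_{i,1}+\dots+x_{i,j})^{-e_{ij}}
\]
obtained in this way are linearly independent over $F$.
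\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Suppose that there is a relation all of whose coefficients are non-zero. Let $i$ be minimal such that list $i$ is non-empty in some term, and let $x$ be the first entry of that list in one such term. Let $e$ be the highest order of a pole along $y_i+x=0$ among the terms. Multiply by $(y_i+x)^e$ and put $x=-y_i$.

Exactly the terms with $x_{i,1}=x$ and $e_{i1}=e$ survive. In them the rest of list $i$ now has constant term $0$, and we regard it as list $0$. If $i>0$, this is possible because list $0$ was empty in every term. Distinct surviving terms remain distinct. So we have a non-trivial relation in $h-1$ indeterminates, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-5-1}]
We first note that the functions $f_\bw^\sigma$, with $\bw$ reduced of a given length and $\sigma$ a permutation, are linearly independent. Indeed, as in the proof of Lemma \ref{L-4-2}, we may assume that they have one type and that all exponents have positive real parts. The kernel of $f_\bw^\sigma$ is then supported on the chamber of the orthant given by $\sigma$. On this chamber it is a non-zero monomial in the successive differences of the coordinates, with exponents $w_j-1$. These kernels are linearly independent.

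The products in the theorem lie in $\cA^0$, and $\C(z)=\C(E)$. By \eqref{5-1} it suffices to prove independence over $\C$. By Theorem \ref{T-2-2}(ii) it then suffices to treat the functions
\[
\Sym(f_{\bw_0}\otimes f_{\bw_1}\otimes\dots\otimes f_{\bw_k})
\]
of a fixed depth $n$. Here $\otimes$ denotes the product in disjoint sets of variables. Suppose that they satisfy a linear relation, and expand each $\Sym$.

For $i\ge1$ write $\bw_i=(\bw_i',\bw_i'')$, where $\bw_i''$ begins at the first non-integral entry. In each term, the maximal sets $S$ with $d_S\notin\Z$ are the sets of variables belonging to the $\bw_i''$. These sets depend only on the type. We may therefore fix them, say as $B_1,\dots,B_k$, and keep only the corresponding terms.

Let $F$ be the field of meromorphic functions of the $m_j$ with $j\in\bigcup_iB_i$, on the region $\Re m_j>0$. Each remaining term is the product of two factors. The first is $\prod_if_{\bw_i''}\in F$, with the variables of each $B_i$ in some order. The second is a product as in Lemma \ref{L-5-2} with $y_i=m_{B_i}$. Its exponents are the entries of $\bw_0,\bw_1',\dots,\bw_k'$, read backwards. By that lemma, for each choice of $\bw_0,\bw_1',\dots,\bw_k'$ we obtain a relation
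\[
\sum_{\bw_1'',\dots,\bw_k''}C(\bw_1'',\dots,\bw_k'')\prod_{i=1}^k(\Sym f_{\bw_i''})\bigl((m_j)_{j\in B_i}\bigr)=0 .
\]
Here $C$ is a positive integer multiple of the corresponding coefficient of the original relation. By the first paragraph every $C$ is zero. Every original coefficient occurs for some choice, so the relation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2-4}]
Let $\cE$ be the $\C$-span of all $\Li_\bw$, and let $\cE^0$ be the span of those with reduced $\bw$. We have to decide when $\Li(f_{\bp,\bq,\br})\in\cE$.

Since $E\Li_\bw=\Li_{(0,\bw)}$, Lemma \ref{L-4-1} gives $\cE=\C[E]\otimes\cE^0$. By \eqref{5-1}, $\cA/\cE$ is a free $\C[E]$-module. Hence, for $\Theta\in\cA$, we have $E\Theta\in\cE$ if and only if $\Theta\in\cE$.

Define $J^\alpha z^M=M^{-\alpha}z^M$ on series without constant term. Both $J^\alpha$ and its inverse preserve membership in $\cE$. By \eqref{1-1},
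\[
\Li(f_{\bp,\bq,\br})=J^{r_1}E\,J^{r_2}E\cdots J^{r_c}E\,(\Li_\bp\Li_\bq).
\]
So the question is whether $\Li_\bp\Li_\bq\in\cE$.

Write $\cE=\cE_{\rm cl}\oplus\cE'$, where the summands are the $\C[E]$-spans of the $\Li_\bw$ with classical and with non-classical reduced $\bw$. Then $\cE_{\rm cl}$ is a ring. By Theorem \ref{T-5-1}, the algebra generated by $\cE$ is the polynomial ring over $\cE_{\rm cl}$ in the non-classical $\Li_\bw$. By Lemma \ref{L-4-1}, $\Li_\bp$ lies in $\cE_{\rm cl}$ if $\bp\in\Z^a$, and in $\cE'$ otherwise. It is not zero, because its coefficient of $z^a$ is a single non-zero term. The same holds for $\bq$.

If both indices are integral, the product lies in $\cE_{\rm cl}$. If neither is, the product is a non-zero quadratic form, so it does not lie in $\cE$. Suppose that $\bp$ is integral and $\bq$ is not. Write $\Li_\bq=\sum_\bw C_\bw\Li_\bw$ with non-classical $\bw$ and $C_\bw\in\C[E]$, not all zero. The product lies in $\cE$ if and only if $C_\bw\Li_\bp\in\C[E]$ for all $\bw$. By \eqref{5-1}, $\cA/\C[E]$ is a free $\C[E]$-module. So this condition is equivalent to $\Li_\bp\in\C[E]$, and also to the rationality of $\Li_\bp$.

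Finally, Theorem \ref{T-5-1} shows that $\Li_\bp$ is not rational if $\bp\notin\Z^a$ or $\bp\in\N^a$. This completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec-6}

So far a PFD has meant any linear identity among nested fractions. In \cite[Section 6]{KMT}, the basic recursion of the shuffle product is matched with the identity
\[
\frac1{XY}=\frac1{X+Y}\Bigl(\frac1X+\frac1Y\Bigr).
\]
In terms of $J=J^1$, this identity reads
\begin{equation}\label{6-1}
J\Theta\cdot J\Psi=J(\Theta\cdot J\Psi)+J(J\Theta\cdot\Psi).
\end{equation}
We show that no other decomposition is needed, even for complex exponents.

\begin{theorem}\label{T-6-1}
Let $\mathfrak A$ be the commutative $\C$-algebra without unit generated by one element $e$ under products and linear operators $J^\alpha$ $(\alpha\in\C)$, subject only to \eqref{6-1} and
\[
J^0=\mathrm{id},\qquad J^\alpha J^\beta=J^{\alpha+\beta},\qquad J^{-1}e=e+e^2 .
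\]
Then the homomorphism $\mathfrak A\to z\C[[z]]$ given by $e\mapsto E$ is injective.
\end{theorem}

\begin{proof}
Relation \eqref{6-1} says that $J^{-1}$ is a derivation. Let $\cL$ be a nested family containing $[n]$ and the singletons, and let $R_\cL$ be the span of the fractions \eqref{2-1}. The recursion \eqref{4-5}, with $J$ and $e$ in place of $I$ and $E$, attaches an element of $\mathfrak A$ to each tuple $(d_S)$.

The part of $R_\cL$ of a given type is free of rank one over the ring $R_\cL^0=\C[m][m_S^{-1}:S\in\cL]$. So the linear relations among the fractions in $R_\cL$ are generated by the equations $m_S=\sum_{(S')^+=S}m_{S'}$ for $\#S>1$. These hold in $\mathfrak A$ by the Leibniz rule. We obtain linear maps $R_\cL\to\mathfrak A$ that are compatible with inclusions of families, and hence a map on $V_n=\varinjlim_\cL R_\cL$.

Suppose that the natural surjection $V_n\to\fF_n$ is injective for every $n$. Then we have a surjection $\fF\to\mathfrak A$ whose composite with $\mathfrak A\to z\C[[z]]$ is $\Li$. It respects (R) by commutativity. It respects (S) because $e\,\C[e]$ is stable under $J^{-1}$ and maps isomorphically onto $E\,\C[E]$. The theorem then follows from Theorem \ref{T-2-2}(i).

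To prove the injectivity we separate types. We must show, for each nested family $\cN$, that $V(\cN)=\varinjlim_{\cL\supset\cN}R_\cL^0$ embeds in $\C(m)$. We use induction on $n$.

Suppose that $\cN$ has a member $S$ with $1<\#S<n$. A family containing $S$ amounts to a family on $S$ and a family on the set obtained from $[n]$ by collapsing $S$ to a point. Accordingly $V(\cN)=V'\otimes_{\C[m_S^{\pm1}]}V''$. By induction, $V'$ and $V''$ embed in the fields $\C(m_i:i\in S)$ and $\C(m_S,m_j:j\notin S)$. Torsion-free modules over $\C[m_S^{\pm1}]$ are flat, and the two fields are linearly disjoint over $\C(m_S)$. So $V(\cN)$ embeds in $\C(m)$.

Otherwise every $\cL$ contains $\cN$. Consider a term $P\prod_{S\in\cP}m_S^{-k_S}$, where $P$ is a polynomial, $\cP$ is nested and $k_S\in\N$. If $\cP$ is not totally ordered, choose disjoint $S,S'\in\cP$ with $\#S+\#S'$ maximal. Then $\cP\cup\{S\cup S'\}$ is nested. Multiply repeatedly by $1=(m_S+m_{S'})/m_{S\cup S'}$ until $m_S$ or $m_{S'}$ has left the denominator of each term. This either lowers $\#\cP$, or keeps it and raises $\sum_{S\in\cP}\#S$. So we reach terms in which $\cP$ is a chain.

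For each chain, complete the $m_S$ $(S\in\cP)$ to a system of coordinates. By induction on $\#\cP$, the space $V(\cN)$ is spanned by the terms in which $P$ is a monomial in the added coordinates. It remains to see that these functions are linearly independent. The kernel $\varphi$ of such a term is a transversal derivative of a monomial density on the cone spanned by the indicator vectors of the $S\in\cP$. For a fixed chain, these kernels are independent near any relative interior point of the cone. The cones of distinct chains are distinct faces of one simplicial fan. Looking at a longest chain in a supposed relation, we obtain the independence.
\end{proof}

We end with the limits of our results. For crossing roots there are relations of another kind. For every $M\in\N$, with positive summation variables,
\begin{equation}\label{6-2}
\sum_{l+m+k=M}\frac1{(l+m)(m+k)}+\sum_{l+k=M}\frac1{lk}=\sum_{l+k=M}\frac1{l^2}.
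\end{equation}
This is the simplest case of a formula of Maesaka, Seki and Watanabe \cite{MSW}. To check it, note that the left-hand side is the sum of $1/(xy)$ over $0<x,y<M$ with $x+y\ge M$. This sum increases by $1/M^2$ when $M$ is replaced by $M+1$.

After division by $M$, the denominators in each summand of \eqref{6-2} span all linear forms. The summand of depth three is positive, so its symmetrization is not zero. Hence Theorem \ref{T-2-2}(ii) does not extend to crossing roots.

It is natural to expect that, for arbitrary root systems and complex exponents, all relations are obtained once one also allows subdivisions of the range of summation and general affine changes of variables. We have not proved this. Nor have we classified the relations in which the variable $s$ is placed on a root other than the highest one.

\end{document}
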